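\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[textwidth=14cm]{geometry}

\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{definition*}{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\title{Boundaries of Hausdorff Dimension Two in Attracting and Parabolic Polynomial Slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
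We consider polynomials of degree $\ell+1$ with an attracting or parabolic fixed point of prescribed multiplier and one free critical point of local degree $\ell$. For $\ell\geq3$ we prove that each of these one-dimensional slices has a hyperbolic or parabolic component whose boundary has Hausdorff dimension two. We also prove that the immediate basin of the fixed point can be bounded by a Jordan curve of dimension two. In the cubic slices $Per_1(\lambda)$, including $Per_1(0)$ and $Per_1(1)$, we show that Julia sets in the main components have dimension arbitrarily close to two.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix an integer $\ell\geq2$ and a multiplier $\lambda\in\D\cup\{1\}$, and consider the family
\[
f_a(z)=\int_0^z(\lambda+2w)(1-aw)^{\ell-1}\,dw,\qquad a\in\C^*.
\]
The origin is fixed with multiplier $\lambda$. The critical points are $-\lambda/2$ and the \textbf{free} critical point $c=1/a$, which has local degree $\ell$ when the two are distinct. If $\lambda=1$ we remove the parameter $a=2/(\ell-1)$, at which the parabolic point is degenerate. Let $U_a$ be the immediate basin of $0$. An \textbf{adjacent component} is a connected component of the open set
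\[
\{a;\ \text{both critical points of $f_a$ belong to $U_a$}\}.
\]
It is a hyperbolic component of the slice if $|\lambda|<1$, and a parabolic component if $\lambda=1$.

For $\ell=2$ this is the cubic slice $Per_1(\lambda)$ with a marked critical point. The components of $Per_1(\lambda)$ in which both critical points are attracted to $0$ are bounded by Jordan curves. This is due to Faught \cite{Fa} and Roesch \cite{Ro} for $\lambda=0$. It extends to $|\lambda|<1$ by the holomorphic motion of Petersen and Tan \cite{PT}, and it was proved for $\lambda=1$ by Zhang \cite{Zh}. The counterpart in the dynamical plane holds in every degree:

\begin{theorem*}[Roesch--Yin \cite{RY}]
Every bounded attracting or parabolic Fatou component of a polynomial is a Jordan domain.
\end{theorem*}

It is natural to ask how large these boundaries can be. In the dynamical plane they have zero area, by the recent preprint \cite{ZA}. In slices defined by periodic critical points, Cao, Wang and Yin \cite{CWY} proved that boundaries of capture components never have full Hausdorff dimension. In the whole space of polynomials of a given degree, Gao, Wang and Wang \cite{GWW} proved that boundaries of bounded hyperbolic components not of disjoint type do have full dimension. There the multiplier of the attracting cycle may approach the unit circle, which makes Shishikura's method \cite{Sh} available. In a slice the multiplier is frozen. We know of no earlier example of a bounded attracting or parabolic Fatou component of a polynomial whose boundary has dimension two, nor of such a bounded component in a slice with one free critical point. We show that both exist.

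\begin{definition*}
A parameter $a$ is a \textbf{boundary Misiurewicz parameter} if $c\in\partial U_a$ and the orbit of $c$ lands on a repelling cycle of period at least two. We denote by $\Gamma$ the closure of the set of these parameters.
\end{definition*}

We shall see that $\Gamma$ is nonempty, and that every boundary Misiurewicz parameter lies on the boundary of an adjacent component.

\begin{thmx}\label{thm.A}
Let $\ell\geq3$. For every open set $O$ meeting $\Gamma$, there is an adjacent component $\cH$ such that $\partial\cH\cap O$ has Hausdorff dimension two.
\end{thmx}

\begin{thmx}\label{thm.B}
Let $\ell\geq3$. For $a$ in a residual subset of $\Gamma$, the Jordan curve $\partial U_a$ has Hausdorff dimension two.
\end{thmx}

Thus such curves occur in every degree $d\geq4$ and for every multiplier in $\D\cup\{1\}$. Part of the argument also applies to cubic polynomials.

\begin{thmx}\label{thm.C}
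Let $\ell=2$. Every open set meeting $\Gamma$ contains parameters of adjacent components whose Julia sets have dimension arbitrarily close to two. For $a$ in a residual subset of $\Gamma$, the Julia set of $f_a$ has dimension two.
\end{thmx}

In particular, the supremum of the dimension of the Julia set is two over the main component of $z^3+az^2$, and over the main parabolic components of $z^3+az^2+z$. We do not determine the dimension of $\partial\cH$ when $\ell=2$; see Remark \ref{rem.cubic}.

Here is the idea of the proof. Almost neutral dynamics occurs on $\partial U_a$ only inside small renormalization domains, and the contraction needed to enter such a domain lowers the dimension. We measure this contraction by the real part of a complex logarithm $\xi$. Its imaginary part counts how many times $\partial U_a$ winds around the domain. Along Fibonacci combinatorics,
\[
\ell\,\xi_{n+1}=\xi_n+\xi_{n-1}+O(1),
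\]
and this recursion is contracting exactly when $\ell\geq3$. If we start from a very tight spiral in $\partial U_a$, we reach a level at which $\Re\xi$ is bounded while $\Im\xi$ is still large and can be prescribed. The winding then steers a polynomial-like restriction to a chosen parameter near the Multibrot set, at a bounded cost.

The real part of this recursion is familiar from Fibonacci maps \cite{LM,KN}, and our control of shapes is a crude form of Lyubich's \cite{Ly}. Producing dimension from a bifurcating parabolic point with many petals goes back to Shishikura \cite{Sh} and McMullen \cite{Mc}. The transfer to parameter space follows \cite{Sh,Ta}. The new ingredient is the use of the imaginary part.

Section \ref{sec.puzzle} constructs puzzles, and parameters on the boundary of one adjacent component with prescribed combinatorics. Section \ref{sec.twist} studies the winding of $\partial U_a$. The three theorems are proved in Section \ref{sec.dim}.

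\section{Puzzles and parameter paths}\label{sec.puzzle}

We usually omit $a$ from the notation, and write $v=f(c)$.

\subsection{Boundary Misiurewicz parameters}

\begin{lemma}\label{lem.exist}
Boundary Misiurewicz parameters exist. For $m>n\geq0$, the equation $f_a^m(c)=f_a^n(c)$ has finitely many solutions.
\end{lemma}

\begin{proof}
Consider a star with three edges, at angles $\frac16,\frac13,\frac23$, mapped according to angle doubling. Give local degree $2$ to the center and local degree $\ell$ to the endpoint of angle $\frac16$. No two Julia vertices are adjacent, so this abstract Hubbard tree is expanding. By Poirier's theorem \cite{Po}, it is the Hubbard tree of a polynomial of degree $\ell+1$. By subhyperbolicity its edges are closures of internal rays. This settles the case $\lambda=0$.

Quasiconformal surgery in the basin changes the multiplier to any $\lambda\in\D$ without changing the dynamics outside the basin \cite{BF}. The fixed point on $\partial U$ is repelling and is not in the postcritical set. Hence Ha\"issinsky's surgery \cite{Ha} gives a polynomial, conjugate to ours outside the basin, in which the basin is parabolic with multiplier $1$.

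Finally, $a^2f_a(z/a)\to\int_0^z2w(1-w)^{\ell-1}dw$ as $a\to0$, and this limit does not vanish at $z=1$. So $c$ escapes for small $a$, and the algebraic equation in the statement is nontrivial.
\end{proof}

\subsection{Dynamical puzzles}

Fix a boundary Misiurewicz parameter $a_0$. Whenever $v\in\partial U$, the map $f:U\to U$ has degree two, $U$ is a Jordan domain, and $f|_{\partial U}$ is conjugate to angle doubling. Let $\beta$ be its fixed point. At $a_0$ it is repelling if $|\lambda|<1$, and equals $0$ if $\lambda=1$. A fixed external ray $R^\infty$ lands at $\beta$.

If $|\lambda|<1$, choose a smooth disk $\Delta\Subset U$ containing $0$ and $f(-\lambda/2)$, with $f(\overline\Delta)\subset\Delta$. By pulling back a fundamental arc, choose an arc $R^0$ in $U$ from $\partial\Delta$ to $\beta$ with $f(R^0)\subset R^0\cup\overline\Delta$. If $\lambda=1$, let $\Delta$ be the petal corresponding to $\{\Re z>\frac12\}$ in the Fatou coordinate vanishing at $-\lambda/2$, and let $R^0=\emptyset$. With $\cG$ the Green function, put
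\[
Y=\overline\Delta\cup R^0\cup\{\beta\}\cup R^\infty\cup\{\cG\geq1\},\qquad P=\C\setminus Y.
\]
For $\lambda=1$ this is the puzzle used in \cite{Zh} at Misiurewicz parabolic parameters. By the stability of rays and of petals \cite{DH,Zh}, $Y$ and its first two preimages move holomorphically over a disk $\cD$ centered at $a_0$. We may take $\cD$ as small as we like.

We have $f(Y)\subset Y$. The domain $P$ is simply connected, and $v$ is its only critical value. So $f^{-1}(P)\subset P$ has two components: $P_0\ni c$ of degree $\ell$, and $P_1$ of degree one. A \textbf{piece} of depth $n$ is a component of $f^{-n}(P)$. It has an itinerary of length $n$ with respect to $P_0,P_1$. We use two facts.
\begin{itemize}
\item[(P1)] If the orbit of $c$ stays in $P$ at some parameter, then the pieces of any given depth move holomorphically near that parameter.
\item[(P2)] The points with itinerary $01$ or $10$ lie in a compact subset of $P$, locally uniformly in $a$. Indeed, $f^{-1}(P)$ approaches $Y$ only along the slit $R^0\cup\{\beta\}\cup R^\infty$, and $f$ preserves each side of this slit.
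\end{itemize}

Suppose $v\in\partial U$. Each of the two arcs of $\partial U\setminus f^{-1}(\beta)$ contains one preimage of $v$, and so does each of $P_0,P_1$. Hence each $P_i$ contains exactly one of the arcs, and $c\in\partial U$. We orient $\partial U\setminus\{\beta\}\simeq(0,1)$ so that the first arc is in $P_0$. For a finite binary word $w$, let $J_w$ be the corresponding open dyadic arc.

\paragraph{The coding tree.}
Let $\Delta_1$ be the component of $f^{-1}(\Delta)$ containing $\Delta$, and choose $b\in\partial\Delta\setminus(R^0\cup\{\beta\})$. It has two preimages $b_i\in\partial\Delta_1\cap\partial P_i$. Choose paths $e_i:[0,1]\to U$ from $b$ to $b_i$ with $e_i((0,1))\subset\Delta_1\setminus Y$. Extending the holomorphic motion, we make $e_i(t)$ holomorphic in $a\in\cD$.

Let $\sigma$ be the shift. For an infinite word $\omega$, define a path $\tau_\omega$ in $U$ as follows: $\tau_\omega=e_{\omega_1}$ on $[0,1]$, and $t\mapsto\tau_\omega(t+1)$ is the lift of $\tau_{\sigma\omega}$ starting at $b_{\omega_1}$. The definition makes sense as long as the lifts avoid $c$. Note that
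\begin{equation}\label{eq.entry}
\tau_\omega(t)\text{ first enters $\Delta$ after exactly $\lfloor t\rfloor+1$ iterations.}
\end{equation}

For $t>n$, the point $\tau_\omega(t)$ lies in a piece of depth $n$ which depends only on the prefix $w=\omega|n$. We call it the \textbf{marked piece} $P_w$. The map $f$ sends $P_{iw}$ onto $P_w$. By (P2), $P_{ww'}\Subset P_w$ if $w'$ is not constant. If $v\in\partial U$, then
\[
P_w\cap\partial U=J_w,
\]
because $P_w$ meets $U$, and each component of $U\cap f^{-n}(P)$ is adjacent to one dyadic arc.

We say that $c$ \textbf{follows} $\theta$ up to time $n$ if $f^j(c)\in P$ for $j\leq n+2$ and $c\in P_{\theta|n}$. By \eqref{eq.entry}, the first condition ensures that $P_{\theta|n}$ is defined. If this holds for all $n$, we say that $c$ has \textbf{address} $\theta$. A word is \textbf{admissible} if it is eventually periodic, but neither periodic nor eventually constant. At $a_0$, the point $c$ has an admissible address $\theta^0$.

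\begin{lemma}\label{lem.limit}
Let $\theta$ be not eventually constant. Suppose that $a_k\to a\in\cD$, and that at $a_k$ the point $c$ follows $\theta$ up to a time $n_k\to\infty$. Then $c$ has address $\theta$ at $a$.
\end{lemma}

\begin{proof}
By (P2), $f_a^j(c)\in P$ for infinitely many $j$, hence for all $j$. So the pieces of bounded depth and the finite parts of the tree vary continuously near $a$.
\end{proof}

\begin{lemma}\label{lem.stable}
Suppose that $c$ has an admissible address $\theta$ at $a\in\cD$. Then $a$ is a boundary Misiurewicz parameter, and only finitely many parameters have this address. If $\omega$ is eventually periodic and not eventually constant, then the pieces $P_{\omega|n}$ shrink to a point $x_\omega\in\partial U$, at which $\tau_\omega$ lands. If moreover no shift of $\omega$ equals $\theta$, then $\tau_\omega$ and $x_\omega$ continue holomorphically to nearby parameters, uniformly on $[0,\infty]$.
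\end{lemma}

In the last case we call $x_\omega$ a \textbf{stable point}.

\begin{proof}
Let $u$ be a nonconstant finite word. Since $\theta$ is not a shift of $u^\infty$, the map $f^{|u|}:P_{u^{m+1}}\to P_{u^m}$ is conformal for large $m$. As $P_{u^{m+1}}\Subset P_{u^m}$, these pieces shrink to a repelling periodic point. Pulling back gives $x_\omega$. In particular $v=x_{\sigma\theta}\in\partial U$, and finiteness follows from Lemma \ref{lem.exist}. For the last assertion, the finitely many paths $\tau_{\sigma^j\omega}$ and their landing points avoid $c$, and their tails are generated by a contracting inverse branch near the cycle.
\end{proof}

\subsection{Parameter paths}

\begin{proposition}\label{prop.para}
There are an adjacent component $\cH$ and a prefix of $\theta^0$ with the following property. To every word $\theta$ which has this prefix and is not eventually constant, one can assign a parameter $a(\theta)\in\cD\cap\partial\cH$ at which $c$ has address $\theta$. Moreover $a(\theta^0)=a_0$, and $\theta\mapsto a(\theta)$ is continuous at every admissible word.
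\end{proposition}

\begin{proof}
For a word $\theta$ starting with $0$, consider the equation
\begin{equation}\label{eq.path}
v(a)=\tau^a_{\sigma\theta}(t).
\end{equation}
At a solution, $v$ enters $\Delta$ at time $\lfloor t\rfloor+1$. By \eqref{eq.entry}, $v$ then avoids every path $\tau_\omega|_{[0,t-1]}$. So the right side is defined near $(a,t)$, continuous in $t$ and holomorphic in $a$. The same holds at a limit of solutions, so the set of solutions is closed.

For fixed $t$, the equation does not hold on an open set of parameters. Otherwise an iterate of $v$ would lie on some $e_i$ for all $a\in\cD$, which is false at $a_0$. By Rouch\'e's theorem, a solution therefore continues to a path $t\mapsto a$ as long as this path stays in a compact subset of $\cD$.

At a solution, $c$ follows $\theta$ up to time $\lceil t\rceil-2$. Also $c\in U$, because $c$ is the endpoint of the lift of $\tau_{\sigma\theta}|_{[0,t]}$ starting at $b_0$. So the parameter lies in an adjacent component.

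Take a closed disk $\cD'\subset\cD$ centered at $a_0$ which contains no other parameter with address $\theta^0$. By Lemma \ref{lem.limit}, there is $n$ such that $c$ does not follow $\theta^0$ up to time $n$ at any parameter of $\partial\cD'$. By Lemma \ref{lem.stable}, $\tau^a_{\sigma\theta^0}(t)\to x_{\sigma\theta^0}(a)$ uniformly near $a_0$. The function $v(a)-x_{\sigma\theta^0}(a)$ has an isolated zero at $a_0$, by Lemma \ref{lem.exist}. So \eqref{eq.path} has a solution inside $\cD'$ for $\theta=\theta^0$ and some integer $t_0>n+2$.

Continue this solution for all words with prefix $\theta^0|(t_0+1)$, one unit of time after another, making the same choices for words with a common prefix. The paths cannot cross $\partial\cD'$, and they all lie in one adjacent component $\cH$. Let $a(\theta)$ be an accumulation point of the path of $\theta$. By Lemma \ref{lem.limit} its address is $\theta$. Hence $c\notin U$, and $a(\theta)\in\partial\cH$.

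If $\theta$ is admissible, repeat the argument about $\partial\cD'$ with a small disk centered at $a(\theta)$. It shows that the paths of all words close to $\theta$ end up trapped in this disk.
\end{proof}

From now on all addresses of $c$ have the prefix given by Proposition \ref{prop.para}. An \textbf{admissible parameter} is a parameter $a(\theta)$ with $\theta$ admissible.

\section{Winding of the boundary}\label{sec.twist}

In this section the parameters are admissible, and we translate the dynamical plane so that $c=0$. Unless stated otherwise, the constants $C$ and those implied by $O(1)$ and $\asymp$ depend only on $\ell$. For $x,y\in\partial U\setminus\{\beta\}$, we write $[x,y]$ for the subarc joining them.

\subsection{Logarithms of chords}

The set of pairs $x<y$ in $\partial U\setminus\{\beta\}$ is simply connected. Let $\Lambda(x,y)$ be a continuous branch of $\log(y-x)$ on this set, and put $\Lambda(y,x)=\Lambda(x,y)$. This is the secant map from Hopf's proof of the theorem of turning tangents.

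If $|w|=m$, then $f^m$ is increasing on $J_w$. For distinct $x,y\in J_w$ put
\[
\Lambda_m(x,y)=\Lambda(f^mx,f^my)-\Lambda(x,y).
\]
This is a continuous logarithm of the divided difference of $f^m$. It extends to the diagonal at noncritical points, where it gives a determination $\Lambda_m(x)$ of $\log(f^m)'(x)$. These functions satisfy the chain rule. We shall often use the following remark.
\begin{itemize}
\item[$(*)$] A continuous function on a connected set has oscillation $O(1)$ if its exponential stays in a disk $D(z,|z|/2)$.
\end{itemize}

\begin{lemma}\label{lem.crit}
Let $J\subset J_0$ be an open arc containing $0$. Suppose that on $J$ the functions $(f(z)-v)/z^\ell$ and $f'(z)/\ell z^{\ell-1}$ are within one percent of their common value at $0$. Then there is $\alpha\in\C$ such that, for all $x\in J\setminus\{0\}$, both $\Lambda_1(0,x)$ and $\Lambda_1(x)$ equal
\[
\alpha+(\ell-1)\Lambda(0,x)+O(1).
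\]
\end{lemma}

\begin{proof}
By $(*)$, each of the two formulas holds on each side of $0$ with some constant. The real parts of the four constants agree up to $O(1)$. We compare their imaginary parts.

Write $f=v+Az'^\ell$ in a local coordinate $z'=z+O(z^2)$. Let $x_-<0<x_+$ be the first points, starting from $0$, on a very small circle $|z'|=r$. For $y\in[x_-,x_+)$, the divided difference of $f$ at $(y,x_+)$ is, up to an almost constant factor,
\[
\prod_{\epsilon^\ell=1,\ \epsilon\neq1}(1-\epsilon y'/x_+').
\]
Likewise $x_+-y$ is an almost constant multiple of $1-y'/x_+'$. None of these factors vanishes, because $f$ is injective on $J$. They all have positive real part, because $|y'|\leq|x_+'|$. So $\Im\Lambda_1(y,x_+)$ and $\Im\Lambda(y,x_+)$ have oscillation $O(1)$. The same holds with $x_-$ in place of $x_+$. Comparing through the pair $(x_-,x_+)$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem.cont}
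Let $a_1$ be admissible, and suppose that $\overline{P_w}$ lies in a disk on which $f_{a_1}$ is injective. Then there is a continuous branch of $\log f_a'(z)$ near $\{a_1\}\times\overline{P_w}$ which equals $\Lambda_1(z)$ on $J_w$, for all admissible $a$ near $a_1$.
\end{lemma}

\begin{proof}
The divided difference of $f_a$ has a logarithm on the square of a slightly smaller disk, continuous in $a$. On $J_w\times J_w$ it differs from $\Lambda_1$ by a constant in $2\pi i\mathbb Z$. So it suffices to show that $\Lambda_1(x,y)$ is continuous in $a$ for two stable points $x<y$ of $J_w$.

One passes from $(x,y)$ to $(fx,fy)$ by moving one point at a time without crossing the other. Each move changes $\Lambda$ by the variation of $\log(z-p)$ along an arc between two stable points, where $p$ is a stable point outside this arc. Since $\overline U\setminus\{p\}$ is simply connected, the arc can be replaced by two paths of the coding tree. These vary continuously by Lemma \ref{lem.stable}.
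\end{proof}

\subsection{The Fibonacci nest}

Fix an admissible word $\theta^1=wu^\infty$ and let $a_1=a(\theta^1)$. At $a_1$, define
\[
\cL=\Lambda_{|u|}(x_{u^\infty}).
\]
This is a logarithm of a repelling multiplier, so $\Re\cL>0$.

Fix a small absolute constant $\varepsilon_0$ with this property: a univalent map on a disk has derivative within one percent of its central value on the concentric disk of relative radius $\varepsilon_0$. Let $B$ be a disk centered at $0$ such that $2B$ is disjoint from the closure of the postcritical set of $f_{a_1}$. Choose a nonconstant prefix $W_0$ of $\theta^1$, so long that $V_0=P_{W_0}$ lies in a much smaller disk than $\varepsilon_0B$, on which the bounds of Lemma \ref{lem.crit} hold. Choose a word $G_0$ which starts with $W_0$ and is not a prefix of $\theta^1$. For a large integer $s$, put
\[
G_1=wu^s,\qquad G_{n+1}=G_nG_{n-1},\qquad W_n=G_nW_{n-1},\qquad S_n=|G_n|,
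\]
and, for $n\geq1$,
\[
V_n=P_{W_n},\qquad D_n=P_{G_{n-1}W_{n-1}},\qquad g_n=f^{S_n},\qquad h_n=f^{S_{n-1}}|_{D_n}.
\]
By induction on the words, $V_n$ and $D_n$ are disjoint subsets of $V_{n-1}$. Both $g_n|_{V_n}$ and $h_n$ map onto $V_{n-1}$.

Consider an admissible parameter whose address starts with $W_N$, so that $0\in V_N$. By Proposition \ref{prop.para} it tends to $a_1$ as $s\to\infty$, uniformly in $N$ and in the rest of the address. All limits in $s$ below are uniform in this sense.

\paragraph{The first level.}
At $a_1$, all inverse branches of the iterates are univalent on $2B$. So $h_1$ is conformal, and this persists near $a_1$. For some fixed $s_0$, the branch along $u^{s_0}$ maps $B$ into a small neighborhood of $x_{u^\infty}$, by Koebe's theorem. This also persists. We can continue it with the local inverse branches along the orbit of $v(a_1)$. So for all large $s$, the map $f^{S_1-1}:f(V_1)\to V_0$ is conformal, and its inverse extends univalently to $B$.

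\paragraph{The next levels.}
Let $p_n=g_n(0)$. For $n<N$ we have $p_n\in h_n^{-1}(V_n)$, and in particular $p_n\notin V_n$. By induction, for $n\leq N$ the map $h_n$ is conformal and $f^{S_n-1}:f(V_n)\to V_{n-1}$ has a conformal inverse $\Xi_n$. Since $\Xi_{n+1}=\Xi_n\circ h_n^{-1}$, the map $\Xi_{n+1}$ extends univalently to $V_{n-1}$.

Put $x_n=h_n^{-1}(0)\in\partial U$, and let $A_n$ be the coefficient of $z^\ell$ in $g_n$. With $\alpha$ as in Lemma \ref{lem.crit}, define
\[
\alpha_n=\alpha+\Lambda_{S_n-1}(v),\qquad \chi_n=\Lambda(0,x_n),\qquad \eta_n=\Lambda_{S_{n-1}}(x_n),\qquad \xi_n=\alpha_n+(\ell-1)\chi_n.
\]
Thus $\Re\xi_n=\log|A_nx_n^{\ell-1}|+O(1)$. Let $\mu_n\geq1$ be the least number such that
\[
D(0,|x_n|/\mu_n)\cup D(x_n,|x_n|/\mu_n^2)\subset V_{n-1}\subset D(0,\mu_n|x_n|).
\]

\begin{lemma}\label{lem.first}
As $s\to\infty$, the numbers $\mu_1$ and $\eta_1$ stay bounded (in terms of $a_1$), and $\xi_1=s(\cL+o(1))$.
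\end{lemma}

\begin{proof}
The bound on $\mu_1$ follows from (P1). By Lemma \ref{lem.crit},
\[
\xi_1=\Lambda_1(x_1)+\sum_{j=1}^{S_1-1}\Lambda_1(f^j(0))+O(1).
\]
Each point that occurs here or in the sum defining $\eta_1$ lies in a marked piece which is the image of $V_0$ under an inverse branch defined on $B$. By Koebe's theorem, such a piece lies in a disk on which $f$ is injective. For any fixed $m$, the points $f^j(0)$ lie in marked pieces of depth $m$ around the cycle of $x_{u^\infty}$, apart from boundedly many, which lie in finitely many fixed pieces. Apply Lemma \ref{lem.cont}, and let $m\to\infty$.
\end{proof}

Call level $n$ \textbf{regular} if $\Xi_n$ extends univalently to a disk centered at $0$ whose concentric disk of relative radius $\varepsilon_0$ contains $V_{n-1}$. Level $1$ is regular. At a regular level we have, on $V_n$,
\begin{equation}\label{eq.power}
\left|\frac{g_n(z)-p_n}{A_nz^\ell}-1\right|\leq\frac1{10},\qquad
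\left|\frac{g_n'(z)}{\ell A_nz^{\ell-1}}-1\right|\leq\frac1{10}.
\end{equation}
By Lemma \ref{lem.crit} and $(*)$, for $x\in J_{W_n}\setminus\{0\}$,
\begin{equation}\label{eq.logpower}
\Lambda_{S_n}(0,x),\ \Lambda_{S_n}(x)\ =\ \alpha_n+(\ell-1)\Lambda(0,x)+O(1).
\end{equation}
By \eqref{eq.power}, $V_n$ lies in the disk of radius $(3\mu_n|x_n/A_n|)^{1/\ell}$ centered at $0$. So there is $C_0$ such that
\begin{equation}\label{eq.deep}
\Re\xi_n\geq(\ell+1)\log\mu_n+C_0
\end{equation}
implies $V_n\subset D(0,\varepsilon_0|x_n|/\mu_n)$. Call a regular level \textbf{deep} if \eqref{eq.deep} holds. At a deep level, Koebe's theorem applies to $h_n^{-1}$. Since $0\notin D_n\subset V_{n-1}$, it gives
\begin{equation}\label{eq.near}
|z-x_n|\leq\tfrac1{10}\min\{|x_n|,\dist(x_n,\partial V_{n-1})\}\qquad\text{for }z\in h_n^{-1}(V_n).
\end{equation}

\begin{lemma}\label{lem.step}
Suppose that level $n<N$ is deep. Then level $n+1$ is regular, and
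\[
\chi_n-\chi_{n+1}=\xi_n/\ell+O(1),\qquad \eta_{n+1}=\xi_n/\ell+O(1),\qquad \xi_{n+1}=\eta_n+\eta_{n+1}+O(1).
\]
Moreover $\mu_{n+1}\leq C\mu_n$, and $\mu_{n+1}\leq C\mu_n^{2/3}$ if $\ell\geq3$.
\end{lemma}

\begin{proof}
Level $n+1$ is regular because $\Xi_{n+1}$ is univalent on $D(0,|x_n|/\mu_n)$. The arc $[p_n,x_n]$ lies in $h_n^{-1}(V_n)$, so $\Lambda(0,p_n)=\chi_n+O(1)$ by \eqref{eq.near}. Since $g_n(x_{n+1})=0$, formula \eqref{eq.logpower} gives
\[
\chi_n=\alpha_n+\ell\chi_{n+1}+O(1),\qquad \eta_{n+1}=\alpha_n+(\ell-1)\chi_{n+1}+O(1).
\]
By the chain rule and $(*)$,
\[
\alpha_{n+1}=\alpha_n+\Lambda_{S_{n-1}}(p_n)=\alpha_n+\eta_n+O(1).
\]
The three formulas follow.

We have $|A_nx_{n+1}^\ell|\asymp|x_n|$. By \eqref{eq.power} and \eqref{eq.near}, the distance from $0$ to any point of $\partial V_n$ lies between $C^{-1}\mu_n^{-2/\ell}|x_{n+1}|$ and $C\mu_n^{1/\ell}|x_{n+1}|$. The branch $h_{n+1}^{-1}$ extends univalently to $D(0,|x_n|/2\mu_n)$, with values in $V_n$. Its derivative at $0$ has modulus $\asymp|x_{n+1}/x_n|$. So $V_n\supset D(x_{n+1},|x_{n+1}|/C\mu_n)$. These three bounds give the estimates for $\mu_{n+1}$.
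\end{proof}

Define $q_0=0$, $q_1=1$ and $\ell q_{n+1}=q_n+q_{n-1}$. For $n\geq1$ we have
\[
q_n\asymp\left(\frac{1+\sqrt{1+4\ell}}{2\ell}\right)^n,
\]
which tends to $0$ exponentially if $\ell\geq3$.

\begin{proposition}\label{prop.fib}
\begin{enumerate}
\item Let $N=2$. For large $s$, levels $1$ and $2$ are deep, $\mu_1$ and $\mu_2$ are bounded in terms of $a_1$, and $\xi_2=s(\cL/\ell+o(1))$.
\item Let $\ell\geq3$. There are $\mu$ and $M_0$, depending only on $\ell$, with the following property. Suppose that $M\geq M_0$, that $N$ is large enough in terms of $a_1$ and $M$, and that
\[
M\leq q_Ns\Re\cL\leq2M.
\]
Then all levels up to $N$ are deep. For $n=N-1$ and $n=N$, we have $\mu_n\leq\mu$ and $\xi_n=q_ns\cL+O(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part 1 follows from Lemmas \ref{lem.first} and \ref{lem.step}. For part 2, note that $s\to\infty$ as $N\to\infty$. Suppose the levels before $n$ are deep. Since $\sum q_j<\infty$, Lemmas \ref{lem.first} and \ref{lem.step} give
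\[
\xi_n=q_n\xi_1+q_{n-1}\eta_1+O(1)=q_ns(\cL+o(1))+O(1),\qquad \log\mu_n\leq C+(2/3)^{n-1}\log\mu_1.
\]
Choose $n_1$, depending on $a_1$, such that the last term is at most $1$ for $n\geq n_1$. For $n<n_1$, \eqref{eq.deep} holds because $s$ is large. For $n_1\leq n\leq N$, it holds because $q_ns\Re\cL\geq M/C$ and $M_0$ is large. So level $n$ is deep. Finally, $q_Ns$ is bounded in terms of $a_1$ and $M$, so $q_ns\cdot o(1)\to0$ for $n=N-1,N$.
\end{proof}

\subsection{A central cascade}

Let $Q_\kappa(z)=z^\ell+\kappa$, and let $\mathbf M$ be the connectedness locus of this family. Let $B_\kappa$ and $\cG_\kappa$ be the B\"ottcher coordinate and the Green function of $Q_\kappa$. Recall that $\Phi(\kappa)=B_\kappa(\kappa)$ maps $\C\setminus\mathbf M$ conformally onto $\C\setminus\overline\D$.

For $N\geq2$ and $k\geq3$, we now take the address
\begin{equation}\label{eq.address}
\theta=G_N^k\,G_{N-1}\,G_N^\infty.
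\end{equation}
It starts with $W_N$. It is admissible, because $V_N\cap D_N=\emptyset$. Write $g=g_N$, $h=h_N$, $c_i=g^i(0)$, and let $p=x_{G_N^\infty}\in V_N$ be the fixed point of $g$ with this address. Then $c_i\in V_N$ for $i<k$, $c_k\in D_N$, and $h(c_k)=p$. On $J_{W_N}$, the map $g$ is conjugate to an increasing affine expansion. So, after reversing the order if necessary,
\[
p<0<c_1<\dots<c_k.
\]
The map $g$ extends to a map of degree $\ell$ from $V'=P_{G_NW_{N-2}}\subset V_{N-1}$ onto $V_{N-2}$. The pieces $V'$ and $D_N$ are disjoint, since $g_{N-1}$ maps them to $D_{N-1}$ and $V_{N-1}$.

\begin{proposition}\label{prop.cascade}
Given $K>1$ and $\mu\geq1$, there is $M_1$ with the following property. Suppose that the levels up to $N$ are deep, and that $\mu_n\leq\mu$ and $\Re\xi_n\geq M_1$ for $n=N-1,N$. Rescale so that $A_N=1$, and put $R=(3\mu|x_N|)^{1/\ell}$. Then:
\begin{enumerate}
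\item $V_N\subset D(0,R)$, $D(0,4R)\subset V'$, and $2R\leq\varepsilon_0|x_N|/\mu$.
\item There is a map $\hat g:\C\to\C$, equal to $g$ on $D(0,R)$ and to $z^\ell$ outside $D(0,2R)$, which is conjugate to some $Q_\kappa$ by a $K$-quasiconformal map $\psi$ fixing $0$. Outside $\overline{D(0,2R)}$, the map $\hat B=B_\kappa\circ\psi$ is a rotation.
\item Put $\hat\cG=\cG_\kappa\circ\psi$. Then $\{\hat\cG\leq\hat\cG(c_1)\}\subset D(0,R)$, and $\hat\cG>\hat\cG(c_{i-1})$ on $[c_i,c_{i+1}]$ for $1\leq i<k$.
\item There is a continuous branch $\zeta$ of $\log\hat B$ on $[c_1,c_k]$ with $\zeta\circ g=\ell\zeta$ on $[c_1,c_{k-1}]$. The number $Z=\zeta(c_k)$ satisfies
\[
Z=\frac{\xi_N}{\ell-1}+O(1),\qquad \Re Z\geq1,\qquad \Phi(\kappa)=\exp(Z/\ell^{k-1}).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
If $M_1$ is large, then $|x_N|$ and $|x_{N-1}/x_N|$ are large. The map $\Xi_N$ is univalent on $D(0,|x_{N-1}|/\mu)$. On this disk we apply Koebe's theorem to $\Xi_N$, and Schwarz's lemma to the relative error in $f(z)-v\approx Az^\ell$. It follows that, for any prescribed $L$ and $\varepsilon$ and for $M_1$ large,
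\[
D(0,LR)\subset V'\qquad\text{and}\qquad |g(z)-c_1-z^\ell|\leq\varepsilon|z|^\ell\quad\text{for }|z|\leq LR.
\]
We take $L=20\cdot3^\ell$. Part 1 follows.

Since $|c_1|\leq R\ll R^\ell$, the function $\log(g(z)/z^\ell)$ is small on $R/2\leq|z|\leq4R$. Cut it off in the annulus $R\leq|z|\leq2R$. This gives a $K$-quasiregular map $\hat g$ of degree $\ell$, holomorphic outside that annulus. Each orbit visits the annulus at most once. The usual straightening \cite{DH2} proves part 2.

Put $r=(10R)^{1/\ell}$, and normalize $\psi$ for the moment so that $\hat B$ is the identity near infinity. For $|z|\geq r$ we have $|\hat g(z)/z^\ell-1|\leq\frac15$. The product formula for the B\"ottcher coordinate then gives a continuous branch with
\begin{equation}\label{eq.bott}
|\log(\hat B(z)/z)|\leq1\qquad\text{for }|z|\geq r.
\end{equation}
As $|c_{k-1}|\leq R$, we get $\hat\cG(c_{k-2})\leq(\log R+1)/\ell\leq\log r$. This proves the inclusion in part 3.

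Suppose $z\in\partial U$ and $|z|\leq3r$. Then $|g(z)|<LR$, so $g(z)\in V'$ and $z\in V_N$. The arc $V'\cap\partial U$ contains $0$ but not $c_k$. Hence $g(z)<c_k$, that is, $z<c_{k-1}$. So $[c_{k-1},c_k]$ lies in $\{|z|>3r\}$, where $\hat\cG>\log r\geq\hat\cG(c_{k-2})$. Pulling back by $g$ proves part 3.

In particular $\hat B$ is defined on $[c_1,c_k]$. Any continuous logarithm $\zeta$ of $\hat B$ on this arc satisfies $\zeta\circ g=\ell\zeta+2\pi im$ for some integer $m$. Multiply $\psi$ and $\kappa$ by $e^{2\pi im/(\ell-1)}$, and add $2\pi im/(\ell-1)$ to $\zeta$. This makes $m=0$, and gives the formula for $\Phi(\kappa)$. By \eqref{eq.bott},
\[
(1-1/\ell)Z=\zeta(c_k)-\zeta(c_{k-1})=\Lambda(0,c_k)-\Lambda(0,c_{k-1})+O(1).
\]
By \eqref{eq.near} and $(*)$, both $\Lambda(0,c_k)$ and $\Lambda(c_1,c_k)$ equal $\chi_N+O(1)$. By \eqref{eq.logpower},
\[
\Lambda(c_1,c_k)=\alpha_N+\ell\Lambda(0,c_{k-1})+O(1).
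\]
So $(1-1/\ell)Z=\xi_N/\ell+O(1)$, as claimed.
\end{proof}

\subsection{Tight spirals}

We use the holomorphic index $1/(1-\rho)$ of a fixed point of multiplier $\rho$; see \cite{Mi}. The sum of the indices of fixed points that collide in a limit stays bounded. We also use the identity
\begin{equation}\label{eq.index}
|\rho|^2-1=|1-\rho|^2\left(1-2\Re\frac1{1-\rho}\right).
\end{equation}

\begin{proposition}\label{prop.spiral}
There are admissible words $wu^\infty$ for which $|\Im\cL|/\Re\cL$ is arbitrarily large.
\end{proposition}

\begin{proof}
Run the construction with $\theta^1=\theta^0$, $N=2$, $K=2$, and a fixed large $s$. Let $k\to\infty$ in \eqref{eq.address}. By Propositions \ref{prop.fib} and \ref{prop.cascade}, $Z$ and $R$ stay bounded. So $\kappa$ stays at bounded hyperbolic distance from the positive real parameter ray, and tends to its landing point $\kappa_*$. The polynomial $Q_{\kappa_*}$ has one double fixed point. Its other fixed points are repelling, and are the landing points of the rays of angles $j/(\ell-1)$, $1\leq j\leq\ell-2$. This landing persists near $\kappa_*$.

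\emph{We claim that $\psi(p)$ is not the landing point of one of these rays.} Let $F$ be the simple arc which goes from $c_1$ along $\partial U$, through $c_k$, to $\beta$, and then along $R^\infty$ to infinity. Beyond $c_k$ it lies outside $V'$. So $F\subset\{\hat\cG>\hat\cG(0)\}$, and $\hat\cG>\hat\cG(c_1)$ on $F$ beyond $c_2$.

The set $\hat g^{-1}(F)$ is a star with $\ell$ arms issuing from $0$. One arm $F_0$ starts with $[0,c_{k-1}]$. Extend $\zeta$ continuously along $F$. Then $\hat B=\exp(\zeta\circ\hat g/\ell)$ on $F_0$ near infinity. The arc $[p,0)$ misses the star, and so does $U$ near $0$. Since $U$ is a Jordan domain, $p$ lies in one of the two sectors bordering $F_0$.

In the open disk $\{\hat\cG>\hat\cG(0)\}\cup\{\infty\}$, deform $F$ by an isotopy with fixed endpoints to the external ray from $c_1$. The preimage stars never meet a fixed point of $\hat g$. The formula for $\hat B$ on $F_0$ near infinity persists, with $\zeta(c_1)$ unchanged. At the end the arms are rays of angles $j/\ell+\Im Z/(2\pi\ell^k)$, and $F_0$ corresponds to $j=0$. For $1\leq j\leq\ell-2$ we have
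\[
\frac j\ell<\frac j{\ell-1}<\frac{j+1}\ell.
\]
So for large $k$, the ray of angle $j/(\ell-1)$ lies in a sector that does not border $F_0$. This proves the claim.

Along a subsequence, the rescaled maps $g$ and the maps $\psi$ converge. By the claim, $p$ and exactly one other fixed point of $g$ collide in the limit. Both are repelling, since $\kappa\notin\mathbf M$. So both indices have real part less than $\frac12$. Their sum is bounded, hence both real parts are bounded. By \eqref{eq.index}, the multiplier $\rho$ of $p$ satisfies
\[
\rho\to1,\qquad 0<\log|\rho|=O(|1-\rho|^2),
\]
with a constant independent of $k$. Therefore $|\Im\log\rho|/\log|\rho|\to\infty$ for every determination of the logarithm. The words \eqref{eq.address}, with $u=G_2$, have the required property.
\end{proof}

\section{Hausdorff dimension}\label{sec.dim}

\subsection{An estimate for unicritical polynomials}

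Put $\Psi_\kappa=B_\kappa^{-1}\circ\exp$, which is defined on $\{\Re z>\cG_\kappa(0)\}$.

\begin{lemma}\label{lem.uni}
Let $0<\delta<2$, $L>0$ and $C_1\geq1$. There are $T\in\mathbb R$ and integers $1\leq I<k$, with $k\geq3$, having the following property. Suppose that
\[
1\leq\Re Z\leq C_1,\qquad \dist(\Im Z,\,T+2\pi\ell^{k-1}\mathbb Z)\leq C_1,\qquad \Phi(\kappa)=\exp(Z/\ell^{k-1}).
\]
Then
\[
\sum_{i=1}^I\left|\ell^{-i}\Psi_\kappa'(Z/\ell^i)\right|^\delta>L.
\]
\end{lemma}

\begin{proof}
Choose $q$ with $\delta(1+2/q)<2$, and a parameter $\kappa_q$ with a fixed point of multiplier $e^{2\pi i/q}$. Let $\kappa\neq\kappa_q$ tend to $\kappa_q$ along the boundary of the satellite component of period $q$ attached there. For such $\kappa$, the fixed point is repelling and is the landing point of a ray of period $q$; see \cite{EMS}. Let $\vartheta$ be its angle in radians. In the next paragraph the constants may depend on $q$, but not on $\kappa$.

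Let $\rho$ be the multiplier of $Q_\kappa^q$ at the fixed point, and put $\varepsilon=|1-\rho|$. The other $q$ fixed points of $Q_\kappa^q$ which collide with it are neutral, so their indices have real part $\frac12$. By \eqref{eq.index}, $\log|\rho|=O(\varepsilon^2)$. In a local coordinate depending holomorphically on $\kappa$, we have $Q_\kappa^q(z)=\rho z+O(z^{q+1})$. So on $|z|\leq\varepsilon^{2/q}$, one iteration changes $\log|z|$ by $O(\varepsilon^2)$ and moves $z$ by at least $\varepsilon|z|/2$. The backward orbit $z_j=\Psi_\kappa(\ell^{-qj}+i\vartheta)$ converges to the fixed point. It must therefore have at least a constant times $\varepsilon^{-2}$ points in the annulus $\frac12\varepsilon^{2/q}\leq|z|\leq\varepsilon^{2/q}$. Hence
\[
\sum_{j\geq1}|z_j-z_{j-1}|^\delta\geq\mathrm{const}\cdot\varepsilon^{\delta(1+2/q)-2}\longrightarrow\infty.
\]

Let $\mathcal B$ be the box $1\leq\Re z\leq C_1$, $|\Im z|\leq C_1$. By Koebe's theorem, for $Z'\in\mathcal B$,
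\[
|z_j-z_{j-1}|\leq C'\left|\ell^{-qj}\Psi_\kappa'(Z'/\ell^{qj}+i\vartheta)\right|,
\]
where $C'$ depends only on $\ell,q,C_1$. So we can fix $\kappa_0\in\partial\mathbf M$, its angle $\vartheta$, and a multiple $I$ of $q$ such that
\begin{equation}\label{eq.sum}
\sum_{j=1}^{I/q}\left|\ell^{-qj}\Psi_\kappa'(Z'/\ell^{qj}+i\vartheta)\right|^\delta>L\qquad\text{for all }Z'\in\mathcal B
\end{equation}
holds at $\kappa=\kappa_0$. It then holds in a neighborhood of $\kappa_0$.

Take $\kappa'\notin\mathbf M$ very close to $\kappa_0$, and write $\Phi(\kappa')=\exp(Z_0/\ell^{k-1})$ with $1\leq\Re Z_0<\ell$. Then $k$ is large. Choose $T\equiv\ell^I\vartheta$ modulo $2\pi\ell^I$ with $|T-\Im Z_0|\leq2\pi\ell^I$. For $Z$ and $\kappa$ as in the statement, the hyperbolic distance from $\kappa$ to $\kappa'$ in $\C\setminus\mathbf M$ is bounded in terms of $\ell,I,C_1$. So $\kappa$ lies in the neighborhood where \eqref{eq.sum} holds. Finally, there is $Z'\in\mathcal B$ such that $Z/\ell^{qj}\equiv Z'/\ell^{qj}+i\vartheta$ modulo $2\pi i$ for all $j\leq I/q$.
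\end{proof}

\subsection{Large repellers in $\partial U$}

In the setting of Proposition \ref{prop.cascade}, put $E_i=G_N^iG_{N-1}$ for $1\leq i\leq k$. The pieces $P_{E_iW_{N-1}}$ lie in $V_N$. They are pairwise disjoint, because their points leave $V_N$ at different times under $g$. The $i$-th piece contains $c_{k-i}$, so only the last one contains $0$. For $i<k$ we thus have conformal maps
\[
\varphi_i=(h\circ g^i)^{-1}:V_{N-1}\longrightarrow P_{E_iW_{N-1}},\qquad \varphi_i(p)=c_{k-i}.
\]
For $I<k$, the maps $\varphi_1,\dots,\varphi_I$ form a conformal iterated function system on $D(0,2R)$, whose images have disjoint closures. Each of them maps $J_{W_{N-1}}$ into $\partial U$. So the limit set $E$ of the system lies in $\partial U$.

\begin{proposition}\label{prop.main}
Let $\ell\geq3$ and $0<\delta<2$. The data of the construction can be chosen so that $\dim_HE>\delta$.
\end{proposition}

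\begin{proof}
Choose $K>1$ with $K\delta<2$. Take $\mu$ from Proposition \ref{prop.fib}. Then take $M\geq M_0$ so large that part 2 of that proposition yields the hypotheses of Proposition \ref{prop.cascade}. In this proof, the positive constants $C_1,\epsilon_1,\epsilon_2,\dots$ depend only on $\ell$ and $\delta$. They do not depend on $a_1$, $N$, $s$ or $k$.

For all $a_1,N,s$ as in Proposition \ref{prop.fib}(2), the numbers $\Re\xi_N$ and $\Re\eta_N$ are at most $CM$. So we can choose $C_1$ such that $R$, $|c_k|$, $|h'(c_k)|$ and $\Re Z$ are at most $C_1$, and
\begin{equation}\label{eq.Z}
\left|Z-\frac{q_Ns\cL}{\ell-1}\right|\leq C_1-1.
\end{equation}

We first bound $\varphi_i'$ from below. By Koebe's theorem, $h^{-1}(D(p,R))$ contains the disk $D(c_k,\epsilon_1)$, on which $\hat B$ is a rotation. The branch of $g^{-i}$ sending $c_k$ to $c_{k-i}$ acts by $\zeta\mapsto\zeta/\ell^i$. So, for some $\epsilon_2<\frac12$,
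\[
\psi\big(\varphi_i(D(p,R))\big)\supset\Psi_\kappa\big(\ell^{-i}D(Z,\epsilon_2)\big).
\]
The right side has diameter at least $\epsilon_3y_i$, where $y_i=|\ell^{-i}\Psi_\kappa'(Z/\ell^i)|$. The maps $\psi$ form a compact family of $K$-quasiconformal maps, so they are uniformly $1/K$-H\"older on $D(0,R)$. Also $\varphi_i$ has bounded distortion on $D(0,2R)\supset D(p,R)$. Therefore
\begin{equation}\label{eq.lower}
\inf_{D(0,2R)}|\varphi_i'|\geq\epsilon_4\,y_i^K.
\end{equation}

We now make the remaining choices, in this order. Apply Lemma \ref{lem.uni} with exponent $K\delta$, with $L=\epsilon_4^{-\delta}$ and with $C_1$. This gives $T$, $I$ and $k$. By Proposition \ref{prop.spiral}, choose $a_1$ such that
\[
\frac{M}{\ell-1}\cdot\frac{|\Im\cL|}{\Re\cL}>2\pi\ell^{k-1}+2.
\]
Choose $N$ large enough for Proposition \ref{prop.fib}, and such that $q_N|\cL|<1$. Let $s$ run through the integers with $M\leq q_Ns\Re\cL\leq2M$. Then $q_Ns\Im\cL/(\ell-1)$ crosses an interval of length at least $2\pi\ell^{k-1}$, in steps smaller than $1$. So for some $s$ it is within $1$ of $T+2\pi\ell^{k-1}\mathbb Z$.

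For this $s$, \eqref{eq.Z} shows that Lemma \ref{lem.uni} applies to $Z$. By \eqref{eq.lower},
\[
\sum_{i=1}^I\ \inf_{D(0,2R)}|\varphi_i'|^\delta>1.
\]
The pressure of the system at exponent $\delta$ is thus positive, and Bowen's formula gives $\dim_HE>\delta$.
\end{proof}

\subsection{Proofs of the theorems}

Given an open set $O$ meeting $\Gamma$, choose a boundary Misiurewicz parameter $a_0\in O$ and take $\cD\subset O$. Let $\cH$ be the component given by Proposition \ref{prop.para}. It does not depend on $\delta$.

For $\ell\geq3$, let $a_2=a(\theta)$ be the parameter given by Proposition \ref{prop.main}. The branches $\varphi_i$ continue holomorphically to parameters near $a_2$. Their limit set $E(a)$ moves holomorphically. We denote its points by $x_e(a)$, for $e\in\{1,\dots,I\}^{\mathbb N}$. By the $\lambda$-lemma, the motion is bi-H\"older, with exponent tending to $1$ as $a\to a_2$.

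\begin{proof}[\textbf{Proof of Theorem \ref{thm.A}}]
For a large integer $m$, consider the words
\[
\theta_e=G_N^k\,G_{N-1}\,G_N^m\,E_{e_1}E_{e_2}\cdots.
\]
Let $n$ be the length of $G_N^kG_{N-1}G_N^m$. By Proposition \ref{prop.para}, the parameters $a_e=a(\theta_e)$ lie in $\partial\cH\cap O$. They tend to $a_2$ as $m\to\infty$, uniformly in $e$.

By (P1), at these parameters $\varphi_i$ maps $V_N$ conformally onto $P_{E_iW_N}$. Hence
\[
P_{E_{e_1}\cdots E_{e_j}W_N}=\varphi_{e_1}\circ\dots\circ\varphi_{e_j}(V_N).
\]
It follows that $f_a^n(c)=x_e(a)$ at $a=a_e$.

Fix $\nu<1$, and then fix $m$ large. The function $a\mapsto f_a^n(c)$ and the functions $x_e$ are uniformly Lipschitz near $a_2$. So, with constants independent of $e$ and $e'$,
\[
|x_e(a_2)-x_{e'}(a_2)|\leq C'|x_e(a_e)-x_{e'}(a_e)|^\nu\leq C''|a_e-a_{e'}|^\nu.
\]
Thus $E$ is a $\nu$-H\"older image of a subset of $\partial\cH\cap O$. This gives $\dim_H(\partial\cH\cap O)\geq\nu\delta$. Let $\nu\to1$ and $\delta\to2$.
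\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm.B}}]
We show that $E(a)\subset\partial U_a$ for all $a$ near $a_2$. At $a_2$, choose a point $y\in U\cap V_N$ and paths in the connected set $U\cap V_N$ from $y$ to each $\varphi_i(y)$. By compactness, such paths exist in $U_a\cap D(0,2R)$ for all $a$ near $a_2$. Concatenate their images under compositions of the $\varphi_i$. This gives a path in the basin from $y$ to any given point of $E(a)$, and the path lies in $U_a$. Since $E(a)$ is in the Julia set, we get $E(a)\subset\partial U_a$.

So $\dim_H\partial U_a>\delta$ on a neighborhood of $a_2\in\Gamma\cap O$. As $O$ is arbitrary, this inequality holds on a dense open subset of $\Gamma$. Let $\delta\to2$ and apply Baire's theorem. The curve $\partial U_a$ is a Jordan curve by \cite{RY}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm.C}}]
Let $\ell=2$, $\delta<2$ and $K>1$. By Shishikura \cite{Sh}, some $Q_\kappa$ with $\kappa\in\partial\mathbf M$ has a hyperbolic set of dimension greater than $\delta$. This is an open property. So $\dim_HJ(Q_\kappa)>\delta$ for all $\kappa$ in some nonempty open set $\mathcal O\subset\C\setminus\mathbf M$.

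If $|\Im\cL|/\Re\cL$ is large enough, the spiral $t\mapsto e^{t\cL}$, $t>0$, meets $\Phi(\mathcal O)$. Choose $a_1$ with this property by Proposition \ref{prop.spiral}, and fix such a $t$. Take $N=2$ and $s=\lfloor2^kt\rfloor$ in \eqref{eq.address}, and let $k\to\infty$. By Propositions \ref{prop.fib}(1) and \ref{prop.cascade}, $Z/2^{k-1}\to t\cL$. So $\kappa\in\mathcal O$ for large $k$.

The set $\psi^{-1}(J(Q_\kappa))$ then has dimension greater than $\delta/K$. By Proposition \ref{prop.cascade}(3), it is the limit set of the two inverse branches of $g$ on the disk $\{\hat\cG<\hat\cG(c_1)\}$. It therefore persists in the Julia set, with almost the same dimension, for all parameters near $a(\theta)\in\Gamma\cap\partial\cH\cap O$. These include parameters of $\cH$. Letting $\delta\to2$ and $K\to1$ proves the first assertion, and Baire's theorem gives the second.
\end{proof}

\begin{remark}\label{rem.cubic}
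For $\ell=2$ the sequence $q_n$ does not tend to $0$, so the Fibonacci nest does not reduce $\Re\xi_n$. Moreover, the repeller in the last proof is not contained in $\partial U$. We expect that the boundaries of the main components of the cubic slices have dimension strictly less than two, but we have not proved this.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BF} B. Branner, N. Fagella. \emph{Quasiconformal Surgery in Holomorphic Dynamics}. Cambridge University Press, 2014.

\bibitem{CWY} J. Cao, X. Wang, Y. Yin. Boundaries of capture hyperbolic components. arXiv:2206.07462.

\bibitem{DH} A. Douady, J. H. Hubbard. \emph{\'Etude dynamique des polyn\^omes complexes}. Publ. Math. d'Orsay, 1984--85.

\bibitem{DH2} A. Douady, J. H. Hubbard. On the dynamics of polynomial-like mappings. \emph{Ann. Sci. \'Ecole Norm. Sup.} 18 (1985), 287--343.

\bibitem{EMS} D. Eberlein, S. Mukherjee, D. Schleicher. Rational parameter rays of the Multibrot sets. In \emph{Dynamical Systems, Number Theory and Applications}, World Scientific, 2016.

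\bibitem{Fa} D. Faught. \emph{Local connectivity in a family of cubic polynomials}. Ph.D. thesis, Cornell University, 1992.

\bibitem{GWW} Y. Gao, X. Wang, Y. Wang. Boundaries of the bounded hyperbolic components of polynomials. arXiv:2504.16496.

\bibitem{Ha} P. Ha\"issinsky. Chirurgie parabolique. \emph{C. R. Acad. Sci. Paris S\'er. I} 327 (1998), 195--198.

\bibitem{KN} G. Keller, T. Nowicki. Fibonacci maps re(a$\ell$)visited. \emph{Ergodic Theory Dynam. Systems} 15 (1995), 99--120.

\bibitem{Ly} M. Lyubich. Teichm\"uller space of Fibonacci maps. arXiv:math/9311213.

\bibitem{LM} M. Lyubich, J. Milnor. The Fibonacci unimodal map. \emph{J. Amer. Math. Soc.} 6 (1993), 425--457.

\bibitem{Mc} C. McMullen. Hausdorff dimension and conformal dynamics II: Geometrically finite rational maps. \emph{Comment. Math. Helv.} 75 (2000), 535--593.

\bibitem{Mi} J. Milnor. \emph{Dynamics in One Complex Variable}, third edition. Princeton University Press, 2006.

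\bibitem{PT} C. L. Petersen, L. Tan. Branner--Hubbard motions and attracting dynamics. In \emph{Dynamics on the Riemann Sphere}, Eur. Math. Soc., 2006, 45--70.

\bibitem{Po} A. Poirier. Hubbard trees. \emph{Fund. Math.} 208 (2010), 193--248.

\bibitem{Ro} P. Roesch. Hyperbolic components of polynomials with a fixed critical point of maximal order. \emph{Ann. Sci. \'Ecole Norm. Sup.} 40 (2007), 901--949.

\bibitem{RY} P. Roesch, Y. Yin. Bounded critical Fatou components are Jordan domains, for polynomials. arXiv:0909.4598.

\bibitem{Sh} M. Shishikura. The Hausdorff dimension of the boundary of the Mandelbrot set and Julia sets. \emph{Ann. of Math.} 147 (1998), 225--267.

\bibitem{Ta} L. Tan. Hausdorff dimension of subsets of the parameter space for families of rational maps. \emph{Nonlinearity} 11 (1998), 233--246.

\bibitem{Zh} R. Zhang. Parabolic components in cubic polynomial slice $Per_1(1)$. arXiv:2210.14305.

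\bibitem{ZA} Zero area of boundaries of bounded Fatou domains for polynomials. Preprint, arXiv:2612.37276.

\end{thebibliography}

\end{document}
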